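# A short proof of the Goodearl–Yakimov theorem on quantum nilpotent algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goodearl and Yakimov proved that, under two conditions on scalars, every symmetric CGL extension is a quantum cluster algebra equal to its upper quantum cluster algebra. We give a short proof of the full theorem: over any field, with several parameters, with frozen variables not inverted, and with the original seeds and normalization. The proof also shows that one of the two conditions is unnecessary.

## 1. Introduction

### Previous work

The theorem is [GY2, Theorem 8.2]. Quantum Schubert cells of symmetric type had been treated earlier by Geiß, Leclerc and Schröer [GLS]. To my knowledge the memoir [GY2] contains the only proof of the general statement, and recent work such as [Y] still quotes it from there.

That proof takes up Chapters 2 and 4–8 of the memoir. It has five parts:

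1. Exchange relations are derived by factoring normal elements of interval subalgebras.
2. Their coefficients are normalized simultaneously by solving a recursion.
3. Exchange matrices are built by forward and backward mutation along a chain of $N(N-1)/2$ changes of presentation.
4. Localizations along that chain are intersected by tracking minimal denominators.
5. A multiparameter Laurent phenomenon is proved by a caterpillar argument.

There is a Poisson version [GY3]. For Poisson CGL extensions in characteristic zero, not necessarily symmetric, Liu, Lu and Mi [LLM, Theorem A] read each column of the exchange matrix from a single Laurent monomial. Under a condition on scalars and a normalization, they identify the algebra with an upper cluster algebra. They refer to [GY3] for the mutation equivalence of the seeds and for equality with the cluster algebra.

### What is new

We prove the quantum theorem in the opposite order to [GY2].

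* An induction on the number of generators shows that every CGL presentation exhibits the algebra as an *upper bound*. Lemma 7 and Proposition 8 are quantum counterparts of [LLM, Theorem A].
* Two clusters with the same upper bound that differ in one variable must be related by a mutation, up to scalars (Lemma 5). So no exchange relation between presentations has to be computed.
* Mutation preserves the property of having leading coefficient $1$. This fixes all the scalars at once.

These steps replace parts 1–4. Part 5 is replaced by one conjugation with a quantum dilogarithm (Proposition 4). We also obtain a strengthening, Theorem 2.

From the theory of CGL extensions we import only two facts from the earlier paper [GY1]. Both are stated in §2.1, both are needed to formulate the theorem, and [GY2] imports them too. No result proved in [GY2] is used.

## 2. Definitions and statement

Let $K$ be a field. Write $a\sim b$ if $a\in K^*b$, and say that $a,b$ *quasi-commute* if $ab\sim ba$. For $g\in\mathbb Z^N$, let $[g]_+$ be its coordinatewise positive part. The standard basis is $e_1,\dots,e_N$, and $e_{-\infty}=0$.

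### 2.1. CGL extensions

A *CGL extension* is an iterated Ore extension
$$R=K[x_1][x_2;\sigma_2,\delta_2]\cdots[x_N;\sigma_N,\delta_N]$$
with a rational action of a torus $H$ by automorphisms, such that:

* each $x_k$ is *homogeneous*, that is, an $H$-eigenvector;
* each $\delta_k$ is locally nilpotent;
* $\sigma_k$ is the action of some $h_k\in H$ with $h_kx_k=\lambda_kx_k$, where $\lambda_k$ is not a root of unity.

For $j<k$ write $h_kx_j=\lambda_{kj}x_j$ and $\lambda_{jk}=\lambda_{kj}^{-1}$. Let $R_I$ be the subalgebra generated by the $x_i$ with $i\in I$. Put $R_k=R_{[1,k]}$ and $F=\operatorname{Fract}R$. A nonzero element $y$ of a domain $S$ is *prime* if $yS=Sy$ and $S/yS$ is a domain.

**Theorem P** [GY1, Theorem 4.3]. *A CGL presentation determines a partition of $[1,N]$ into classes, called colours, and homogeneous elements $y_1,\dots,y_N$ with the following properties. Let $p(k)$ and $s(k)$ be the previous and next index of the colour of $k$, or $-\infty$ and $+\infty$ if there is none. Then*
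$$y_k=x_k\ \text{ if }p(k)=-\infty,\qquad y_k=y_{p(k)}x_k-c_k\ \text{ with }c_k\in R_{k-1}\text{ otherwise}.$$
*Up to scalars, the homogeneous primes of $R_k$ are exactly the $y_j$ with $j\le k<s(j)$.*

Put $\mathbf{ex}=\{k:s(k)\ne+\infty\}$ and $y_{-\infty}=1$.

The extension is *symmetric* if $\delta_k(x_j)\in R_{[j+1,k-1]}$ for $j<k$, and there are $h_j^*\in H$ with $h_j^*x_k=\lambda_{jk}x_k$ for $k>j$ and $h_j^*x_j=\lambda_j^*x_j$, where $\lambda_j^*$ is not a root of unity.

Let $\Xi_N$ be the set of permutations $\tau$ such that every $\tau[1,k]$ is an interval. If $R$ is symmetric and $\tau\in\Xi_N$, the order $x_{\tau(1)},\dots,x_{\tau(N)}$ gives another CGL presentation, with the same torus and the same scalar $\lambda_{ij}$ for each pair $x_i,x_j$ [GY1, Remark 6.5]. We denote the elements that Theorem P attaches to it by $y_{\tau,k}$.

### 2.2. Quantum seeds

We recall the multiparameter form of the definitions in [BZ], together with the checks that they make sense.

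A *frame* is a map $M:\mathbb Z^N\to F^*$ whose values are linearly independent, generate $F$ as a division algebra, and satisfy
$$M(f)M(g)=\Omega(f,g)M(f+g)$$
for an alternating bicharacter $\Omega$ with values in $K^*$. Its *variables* are $Y_j=M(e_j)$. Its *monomials* are the nonzero scalar multiples of the $M(g)$. Indices outside $\mathbf{ex}$ are *frozen*.

Let $B=(b_{ik})$ be an integer matrix with columns $b^k\in\mathbb Z^N$, $k\in\mathbf{ex}$. The pair $(M,B)$ is *compatible* if $\Omega(b^k,g)=t_k^{g_k}$ for all $g$, where no $t_k$ is a root of unity. The columns are then linearly independent, $b_{kk}=0$, and
$$t_k^{b_{kj}}=\Omega(b^k,b^j)=t_j^{-b_{jk}}.\tag{1}$$
A compatible pair is a *seed* if $d_kb_{kj}=-d_jb_{jk}$ for some positive integers $d_k$, called symmetrizers.

Fix a compatible pair, an index $k\in\mathbf{ex}$ and a sign $\varepsilon$. Let $E$ be the involution of $\mathbb Z^N$ with $Ee_j=e_j$ for $j\ne k$ and $Ee_k=-e_k+[-\varepsilon b^k]_+$. Put
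$$Z_k=M(-e_k+[b^k]_+)+M(-e_k+[-b^k]_+)=\bigl(1+t_k^{\varepsilon}M(\varepsilon b^k)\bigr)M(Ee_k).\tag{2}$$
The element $M(b^k)$ is a monomial in the $Y_j$ with $j\neq k$, and it commutes with them. So there is a frame $M'=\mu_kM$ with $Y_k$ replaced by $Z_k$ and with bicharacter $\Omega'(f,g)=\Omega(Ef,Eg)$. It does not depend on $\varepsilon$.

For a seed, matrix mutation $B'=\mu_kB$ is given by $b'^k=-b^k$ and $Eb'^j=b^j+[\varepsilon b_{kj}]_+b^k$ for $j\ne k$. It is involutive and preserves the symmetrizers [FZ]. Given $j\in\mathbf{ex}\setminus\{k\}$, we can choose $\varepsilon$ with $\varepsilon b_{kj}\le0$, and then
$$\varepsilon b_{jk}\ge0,\qquad Eb'^j=b^j,\qquad (Eg)_j=g_j\ \text{ for all }g.\tag{3}$$
Also $Eb'^k=-b^k$ and $(Eg)_k=-g_k$. Hence $(M',B')$ is a seed **with the same scalars $t_j$**.

Mutating again at $k$ returns $(M,B)$. Indeed, the sign $-\varepsilon$ gives the same $E$, and the new variable $Z_k'$ satisfies
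$$Z_kZ_k'=\sum_\pm\Omega([\pm b^k]_+,e_k)M([\pm b^k]_+)=Z_kY_k.$$

If all $Y_j$ are homogeneous and all $M(b^j)$ are $H$-invariant, the same holds after mutation. This is because $M'(g)$ has the weight of $M(Eg)$, by (2).

Let $T^\circ$ be the span of all $M(g)$. Let $T$ be the span of those with $g_l\ge0$ for all frozen $l$. For a set $\mathbf{inv}$ of frozen indices:

* the *quantum cluster algebra* $\mathcal A(\mathbf{inv})$ is generated by the variables of all seeds mutation-equivalent to $(M,B)$, together with $Y_l^{-1}$ for $l\in\mathbf{inv}$;
* the *upper quantum cluster algebra* $\mathcal U(\mathbf{inv})$ is the intersection of the rings $T[Y_l^{-1}:l\in\mathbf{inv}]$ over all these seeds.

### 2.3. Monic elements

We always assume:

**(A)** There are $\nu_{kj}\in K^*$, $j<k$, with $\nu_{kj}^2=\lambda_{kj}$, which generate a group with no element of order $2$.

Let $\omega$ be the alternating bicharacter with $\omega(e_k,e_j)=\nu_{kj}$. Take an auxiliary quantum torus with basis $X^{(f)}$, $f\in\mathbb Z^N$, and product $X^{(f)}X^{(g)}=\omega(f,g)X^{(f+g)}$. Put $X_i=X^{(e_i)}$.

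Write $f\prec g$ if the last nonzero coordinate of $g-f$ is positive. If the largest term of $0\neq a\in R$ is $\xi x_1^{f_1}\cdots x_N^{f_N}$, set
$$\deg a=f,\qquad \operatorname{lt}a=\xi X_1^{f_1}\cdots X_N^{f_N}.$$
Comparing top coefficients in $x_N$ and inducting on $N$ shows that $\operatorname{lt}$ is multiplicative. So it extends to a homomorphism on $F^*$. It has two evident properties:

* if $\deg b\prec\deg a$, then $\operatorname{lt}(a+b)=\operatorname{lt}a$;
* if $ab=\xi ba$, then $\xi=\omega(\deg a,\deg b)^2$.

Call $a\in F^*$ *monic* if $\operatorname{lt}a=X^{(\deg a)}$. Define
$$M(g)=\text{the monic scalar multiple of }y_1^{g_1}\cdots y_N^{g_N}.$$

For symmetric $R$, the presentation $\tau$ has its own maps $\deg_\tau$ and $\operatorname{lt}_\tau$, which we index so that $\operatorname{lt}_\tau x_i=X_i$. If $\tau(k)$ is the $m$-th index of its colour in the list $\tau(1),\dots,\tau(N)$, let $k_\bullet$ be the $m$-th smallest index of that colour. Define $M_\tau(g)$ to be the $\operatorname{lt}_\tau$-monic multiple of $\prod_k y_{\tau,k}^{\,g_{k_\bullet}}$. Thus $M_{\rm id}=M$.

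### 2.4. The theorem

There are two more conditions.

**(B)** There are positive integers $d_k$, depending only on the colour of $k$, with $(\lambda_k^*)^{d_j}=(\lambda_j^*)^{d_k}$ for $j,k\in\mathbf{ex}$.

**(N)** For each $i\in\mathbf{ex}$, the element $v_i=x_{s(i)}-x_i^{-1}y_{[i,s(i)]}$ is monic. Here $y_{[i,s(i)]}$ is the homogeneous prime of $R_{[i,s(i)]}$ with leading term $X_iX_{s(i)}$; its existence is checked in §5.

Since $X^{(f)}=\prod_{j<k}\nu_{kj}^{f_jf_k}\,X_1^{f_1}\cdots X_N^{f_N}$, being monic is the normalization by the scalars $\mathscr S_\nu$ in [GY2]. So the $M_\tau$ are the frames of [GY2, §8.1], and (N) is the condition of [GY2, Proposition 6.3].

**Theorem 1** (Goodearl–Yakimov). *Let $R$ be a symmetric CGL extension satisfying (A) and (B). Its generators can be rescaled to satisfy (N). Whenever (N) holds, the following are true.*

*(a) For $\tau\in\Xi_N$ and $l\in\mathbf{ex}$, there is a unique $b_\tau^l\in\mathbb Z^N$ such that $M_\tau(b_\tau^l)$ is $H$-invariant and*
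$$\Omega_\tau(b_\tau^l,e_j)=1\quad(j\ne l),\qquad \Omega_\tau(b_\tau^l,e_l)^2=\lambda_l^*.$$

*(b) These columns form a matrix $B_\tau$ such that $\Sigma_\tau=(M_\tau,B_\tau)$ is a seed with symmetrizers $d_k$.*

*(c) All $\Sigma_\tau$ are mutation-equivalent. Suppose $\tau$ and $\tau'=\tau\circ(k,k+1)$ lie in $\Xi_N$. Then $\Sigma_{\tau'}=\Sigma_\tau$ if $\tau(k)$ and $\tau(k+1)$ have different colours, and $\Sigma_{\tau'}=\mu_{k_\bullet}\Sigma_\tau$ otherwise.*

*(d) $R=\mathcal A(\varnothing)=\mathcal U(\varnothing)$. Each $x_j$ is a variable of $\Sigma_\tau$ for $\tau=[j,\dots,N,j-1,\dots,1]$, so the variables of these $N$ seeds generate $R$.*

*(e) $R[y_l^{-1}:l\in\mathbf{inv}]=\mathcal A(\mathbf{inv})=\mathcal U(\mathbf{inv})$ for every set $\mathbf{inv}$ of frozen indices.*

**Theorem 2.** *Assume only (A). Every CGL extension, symmetric or not, is an upper quantum cluster algebra with no frozen variable inverted. In the symmetric case Theorem 1 holds without (B), provided that in (b)–(e) each column $b^l_\tau$ is multiplied by a suitable sign depending only on $l$, and suitable symmetrizers are used.*

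## 3. Upper bounds

This section does not involve $R$. For a compatible pair, let $T_k\subseteq T_k^\circ$ be the rings $T\subseteq T^\circ$ of the frame $\mu_kM$. Following [BFZ, BZ], its *upper bound* is
$$U(M,B)=T\cap\bigcap_{k\in\mathbf{ex}}T_k.$$

We use two elementary facts about products in $T^\circ$, both seen by comparing extreme terms. The lowest exponent of any one variable is additive. A product is a monomial only if both factors are.

Fix $k\in\mathbf{ex}$. Let $D\subseteq T$ and $D^\circ\subseteq T^\circ$ be spanned by the monomials not involving $Y_k$. Let $F_k$ be the division algebra they generate. The next lemma is the standard rank one computation, as in [BZ, §5].

**Lemma 3.** *For a compatible pair,*
$$T\cap T_k^\circ=T\cap T_k=\bigoplus_{n\ge0}DY_k^n\ \oplus\ \bigoplus_{n>0}DZ_k^n.$$
*The same sum with $D^\circ$ in place of $D$ is $T^\circ\cap T_k^\circ$. Moreover, $M(g)\in U(M,B)$ if and only if all coordinates of $g$ are nonnegative.*

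*Proof.* Conjugation by $Y_k$ or $Z_k$ rescales the monomials of $D^\circ$. So for $n>0$ the element $P_n=Z_k^nY_k^n\in D$ is a product of $n$ binomials, each with exponents $[b^k]_+$ and $[-b^k]_+$.

All four rings are graded subrings of $\bigoplus_{n\in\mathbb Z}F_kY_k^n$, in which $Z_k$ has degree $-1$. We have $Y_k^n\in DZ_k^{-n}$ and $Z_k^n\in DY_k^{-n}$. Intersecting degree by degree gives the formulas for $T\cap T_k$ and $T^\circ\cap T_k^\circ$.

For $T\cap T_k^\circ$, we need that $d\in D^\circ$ and $dP_n\in D$ imply $d\in D$. This holds because every variable has lowest exponent $0$ in $P_n$.

Finally, $DP_n$ contains no monomial, so $M(g)\in T\cap T_k$ forces $g_k\ge0$. This gives the last assertion. ∎

The next result is the multiparameter form of [BZ, Theorem 5.1]. The proof uses Fock and Goncharov's description of mutation as conjugation by a quantum dilogarithm [FG].

**Proposition 4.** *The upper bound of a seed is invariant under mutation. Hence*
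$$\mathcal A(\varnothing)\subseteq\mathcal U(\varnothing)=U(M,B).$$

*Proof.* Let $(M',B')=\mu_k(M,B)$ and $j\in\mathbf{ex}\setminus\{k\}$. Put $W=T^\circ\cap T_j^\circ$, and let $W'$ be the same ring for $(M',B')$. We claim that
$$W'\cap T^\circ\subseteq W.\tag{4}$$
By Lemma 3, $W$ is generated by
$$M(g)\quad(g_j\ge0),\qquad M(g)+M(g+b^j)\quad(g_j=-1),\tag{5}$$
since each of these binomials is $Z_j$ times a monomial not involving $Y_j$. The same description applies to $W'$.

Choose $\varepsilon$ as in (3), and put $w=M(\varepsilon b^k)$ and $t=t_k^\varepsilon$. Then $w\in W$.

As $b^j$ and $b^k$ are independent, there is a linear surjection $\ell:\mathbb Z^N\to\mathbb Z$ with $\ell(b^j)=0$ and $\ell(\varepsilon b^k)>0$. It grades $T^\circ$, and $W$ is a graded subring by (5). Complete both rings by allowing infinite sums with degrees bounded below. Then $\widehat W\cap T^\circ=W$.

Both completions lie in a skew Laurent series ring over the division ring of fractions of the degree zero part of $T^\circ$. This is a division ring containing $T^\circ$, so it also contains $F$.

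Since $t$ is not a root of unity, the recursion $\psi_0=1$, $(1-t^{2n})\psi_n=t^{2n-1}\psi_{n-1}$ defines a series $\Psi=\sum_{n\ge 0}\psi_nw^n$. It is a unit of $\widehat W$, and $\Psi(w)=(1+tw)\Psi(t^2w)$. We have
$$M'(g)=\Psi\,M(Eg)\,\Psi^{-1}\qquad\text{for all }g.$$
Indeed, both sides multiply according to $\Omega'$, so it suffices to take $g=e_i$. For $i\ne k$, $w$ commutes with $Y_i$. For $i=k$, use $M(Ee_k)w=t^2wM(Ee_k)$ and (2).

By (3), the generators (5) of $W'$ are therefore $\Psi$-conjugates of generators of $W$. So $W'\subseteq\widehat W$, which proves (4).

Now $U(M',B')\subseteq T\cap T_k$ by involutivity. By (4) and Lemma 3, also $U(M',B')\subseteq T\cap T_j^\circ\subseteq T_j$ for each $j\neq k$. Thus $U(M',B')\subseteq U(M,B)$, and equality follows by symmetry. The last assertion follows because the variables of a seed lie in its upper bound. ∎

The next lemma recognizes mutations. It resembles the adjacency theorem of [GSV], but the two pairs are not assumed to be mutation-equivalent.

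**Lemma 5.** *Let $(M,B)$ be a seed and $(\widetilde M,\widetilde B)$ a compatible pair, with the same set $\mathbf{ex}$ and the same upper bound $U$. Suppose $k\in\mathbf{ex}$ and $\widetilde Y_j\sim Y_j$ for all $j\ne k$. Then $\widetilde Y_k\sim Y_k$ or $\widetilde Y_k\sim Z_k$.*

*Proof.* Conjugation by $M(b^k)$ acts on $F_kY_k^n$ by the scalar $t_k^{2n}$, and these scalars are distinct. The element $\widetilde Y_k\in U$ is an eigenvector, because $M(b^k)$ is a monomial in the shared variables. By Lemma 3,
$$\widetilde Y_k=aV^n\qquad\text{with }a\in D,\quad n\ge0,\quad V\in\{Y_k,Z_k\}.$$

By Proposition 4, $V\in U\subseteq\sum_{m\in\mathbb Z}D\widetilde Y_k^m$. Since $D\widetilde Y_k^m\subseteq F_kV^{mn}$, we get $n=1$ and $V\in D\widetilde Y_k$. So $a$ is a unit of $D$, and $a\sim M(g)$ for some $g$ with $g_k=0$.

Thus $aV\in U$ is a monomial of $M$ or of $\mu_kM$, and $a^{-1}\widetilde Y_k\in U$ is a monomial of $\widetilde M$. All three pairs have upper bound $U$. Lemma 3 gives $g\ge0$ and $-g\ge0$, so $a$ is a scalar. ∎

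## 4. Every CGL extension is an upper bound

In this section $R$ is any CGL extension satisfying (A). Let $\chi_f$ be the weight of $x_1^{f_1}\cdots x_N^{f_N}$. If $f$ is supported in $[1,n]$, then
$$\chi_f(h_n)=\lambda_n^{f_n}\,\omega(e_n,f)^2.\tag{6}$$

**Lemma 6.** *If $f$ is supported in $[1,n]$, $\chi_f=1$, and $\omega(e_i,f)^2=1$ for all $i<n$, then $f=0$.*

*Proof.* Otherwise let $m$ be the largest index with $f_m\neq0$. By (6),
$$1=\omega(f,f)^2=\omega(e_m,f)^{2f_m}=\lambda_m^{-f_m^2},$$
which is impossible. ∎

We check that $M$ is a frame. For $a\in R_{n-1}$, normality gives $y_na=a'y_n$ with $a'\in R_n$. Comparing top terms in $x_n$ gives $a'\in R_{n-1}$ and $a'y_{p(n)}=y_{p(n)}\sigma_n(a)$. Hence
$$(y_{p(n)}^{-1}y_n)\,a=\sigma_n(a)\,(y_{p(n)}^{-1}y_n).\tag{7}$$
Taking $a=y_j$ and inducting on $n$ shows that the $y_j$ quasi-commute.

Next, $\deg M(g)=Lg$, where $L$ is the automorphism of $\mathbb Z^N$ with $L(e_n-e_{p(n)})=e_n$. So the $M(g)$ are linearly independent. Solving the recursion of Theorem P for $x_n$ shows inductively that $R\subseteq T$. Thus $M$ is a frame. Its bicharacter is $\Omega(f,g)=\omega(Lf,Lg)$, and $M(g)$ has weight $\chi_{Lg}$. Lemma 6 gives:

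> **(U)** A vector $b$ is determined by the weight of $M(b)$ and the scalars $\Omega(b,e_j)^2$, $1\le j\le N$.

**Lemma 7.** *Let $k\in\mathbf{ex}$, $n=s(k)$ and $S=R_{n-1}$. Let $T^S$ be the ring $T$ of the CGL extension $S$, for which $k$ is frozen.*

*(i) $S[y_k^{-1}]\cap T^S=S$.*

*(ii) There are $\zeta_n\in K^*$ and $M(g)\in T^S$ with $g_k=0$ such that*
$$x_n\in M(e_n-e_k)+\zeta_nM(g-e_k)+T^S.\tag{8}$$

*(iii) Put $b^k=e_n-g$. Then $M(b^k)$ is $H$-invariant, $\Omega(b^k,e_j)=1$ for $j\ne k$, and $\Omega(b^k,e_k)^2=\lambda_n^{-1}$.*

*Proof.* For $j<n$ with $j\ne k$, the $k$-th coordinate of $\deg y_j$ is zero, so $y_j\notin y_kS$. If $a\in S\cap y_kT^S$, then $am\in y_kS$ for some product $m$ of such $y_j$. Since $y_k$ is prime in $S$, we get $a\in y_kS$. Thus $S\cap y_kT^S=y_kS$, which implies (i).

It also implies $c_n\notin y_kT^S$. Otherwise $y_n=y_k(x_n-a)$ with $a\in S$. Both factors have smaller degree than $y_n$, so neither lies in $y_nR_n$, although $y_n$ is prime in $R_n$.

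Hence the expansion of $c_n\in T^S$ contains some $M(g)$ with $g_k=0$. We prove (iii) for $b=e_n-g$, for any such $g$. The element $M(b)$ is invariant because $c_n$ and $y_n$ have the same weight. There are four cases for $\Omega(b,e_j)^2$.

*Case $j<n$, $j\neq k$.* Put $\phi(a)=ay_j-\sigma_n(y_j)a$. By (7),
$$\phi(y_k^{-1}y_n)=0,\qquad\text{so}\qquad\phi(y_k^{-1}c_n)=\phi(x_n)=\delta_n(y_j)\in T^S.$$
The map $\phi$ sends each $M(f)$ into $KM(f+e_j)$, and no element of $T^S$ involves a negative power of $y_k$. Hence $\phi(y_k^{-1}M(g))=0$. So $M(g)$ and $y_n$ quasi-commute with $y_j$ by the same scalar, and $\Omega(b,e_j)^2=1$.

*Case $j=n$.* The first case and $\Omega(b,b)=1$ give $\Omega(b,e_n)^2=1$.

*Case $j>n$.* By (6), $\Omega(e_j-e_{p(j)},b)^2=\chi_{Lb}(h_j)=1$. Since $p(j)\ne k$, induction on $j$ gives $\Omega(b,e_j)^2=1$.

*Case $j=k$.* By (6),
$$1=\chi_{Lb}(h_n)=\lambda_n\Omega(e_n-e_k,b)^2=\lambda_n\Omega(b,e_k)^2.$$

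Condition (A) removes the squares in the first three cases, and (iii) follows.

By (U), there is only one such $g$. So $y_k^{-1}c_n\in\zeta_nM(g-e_k)+T^S$ for some $\zeta_n\neq0$. Also $y_k^{-1}y_n$ has leading term $X_n$, so it equals $M(e_n-e_k)$. Adding the two gives (8). ∎

The columns $b^k$ form a matrix $B$, and $(M,B)$ is a compatible pair. Call the presentation *tuned* if all $\zeta_n=1$.

Multiplying $x_n$ by $\gamma\in K^*$ multiplies $c_n$ by $\gamma$ and does not change leading terms on $\operatorname{Fract}R_{n-1}$. So it multiplies $\zeta_n$ by $\gamma$ and fixes $\zeta_m$ for $m<n$. Therefore **every presentation can be tuned** by rescaling its generators in increasing order.

**Proposition 8.** *If the presentation is tuned, then $R=U(M,B)$.*

*Proof.* We induct on $N$, the case $N=0$ being trivial. Put $S=R_{N-1}$ and $x=x_N$. The frame and columns of $S$ are restrictions of those of $R$. By induction $S=T^S\cap\bigcap_jT_j^S$, where $j$ runs over the non-frozen indices of $S$.

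If $p(N)=-\infty$, then $T=\bigoplus_{m\ge0}T^Sx^m$ and $T_j=\bigoplus_{m\ge0}T_j^Sx^m$. Their intersection is $\bigoplus_{m\geq 0} Sx^m=R$.

Now let $k=p(N)$ be finite. Let $C$ be either $S[y_k^{-1}]$ or $T^S$. It is generated by $S$ and inverses of homogeneous elements of $S$, so it is stable under $\sigma_N$ and $\delta_N$. Hence $C$ and $x$ generate the ring $\bigoplus_{m\ge0}Cx^m$.

*The old directions.* We have $T=\bigoplus_{m\ge0}T^S[y_k^{-1}]\,y_N^m$, and likewise for $T_j$ with $j\ne k$. Inverting the normal element $y_k$ commutes with finite intersections. Since $y_N=y_kx-c_N$,
$$T\cap\bigcap_{j\ne k}T_j=\bigoplus_{m\ge0}S[y_k^{-1}]\,y_N^m=\bigoplus_{m\ge0}S[y_k^{-1}]\,x^m.\tag{9}$$

*The new direction.* By Lemma 3, $T\cap T_k$ is generated by $T^S$, $y_N$ and $Z_k$. With $g$ as in (8),
$$Z_k\sim M([-g]_+)\bigl(M(e_N-e_k)+M(g-e_k)\bigr).$$
The first factor is a unit of $T^S$, because $M(g)\in T^S$. The second lies in $x+T^S$, because $\zeta_N=1$. So we may replace the generator $Z_k$ by $x$, after which $y_N$ is redundant:
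$$T\cap T_k=\bigoplus_{m\ge0}T^Sx^m.\tag{10}$$

The powers of $x$ are left independent over $\operatorname{Fract}S$. By Lemma 7(i), the intersection of (9) and (10) is $\bigoplus_{m\ge0}Sx^m=R$. ∎

## 5. The symmetric case

Now let $R$ be symmetric. Section 4 applies to each presentation $\tau\in\Xi_N$.

**Lemma 9.** *The pair $(M,B)$ satisfies $t_k^2=\lambda_k^*$ for $k\in\mathbf{ex}$. Under (B) it is a seed with symmetrizers $d_k$.*

*Proof.* Put $f=Lb^k$. The coordinates of $b^k$ are $0$ at $k$, $1$ at $s(k)$, and $0$ beyond $s(k)$. So $f_k=1$. Moreover $\omega(f,e_i)=\Omega(b^k,e_i-e_{p(i)})$ equals $1$ for $i<k$ and $t_k$ for $i=k$.

Let $i\le k$ be the smallest index with $f_i\ne0$. Then
$$1=\chi_f(h_i^*)=(\lambda_i^*)^{f_i}\,\omega(e_i,f)^2.$$
Since $\lambda_i^*$ is not a root of unity, $i=k$ and $\lambda_k^*=t_k^2$.

Under (B), equation (1) gives $t_j^{2d_kb_{kj}}=t_k^{2d_jb_{kj}}=t_j^{-2d_jb_{jk}}$. So $d_kb_{kj}=-d_jb_{jk}$. ∎

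**Lemma 10.** *For all $\tau\in\Xi_N$ and all $k$, we have $\operatorname{lt}_\tau y_{\tau,k}=\operatorname{lt}y_{\tau,k}$. The partition of the generators into colours does not depend on $\tau$. If $C$ is the colour of $\tau(k)$, then*
$$\deg y_{\tau,k}=\sum_{i\in C\cap\tau[1,k]}e_i.\tag{11}$$

*Proof.* Expand $y_{\tau,k}$ in the ordered monomials in $x_{\tau(1)},\dots,x_{\tau(k)}$. The two leading term maps agree on each such monomial, and each selects one term of the expansion. So it suffices to show that $f=\deg y_{\tau,k}-\deg_\tau y_{\tau,k}$ is zero.

The vector $f$ is supported on $\tau[1,k]$, and $\chi_f=1$ by homogeneity. By induction on $k$, the two degrees of $y_{\tau,j}$ agree for $j<k$. These degrees span the lattice generated by $e_{\tau(1)},\dots,e_{\tau(k-1)}$. Computing the commutation scalar of $y_{\tau,j}$ and $y_{\tau,k}$ with each leading term map therefore gives $\omega(e_{\tau(i)},f)^2=1$ for all $i<k$. Lemma 6, applied to the presentation $\tau$, gives $f=0$.

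By Theorem P, the colours of a presentation are the supports of the degrees of the homogeneous primes of $R$. We have just shown that these degrees do not depend on $\tau$. Formula (11) now follows from the recursion in Theorem P. ∎

In particular, all values of every $M_\tau$ are monic for the single map $\operatorname{lt}$. By (11), the degree of a variable of $M_\tau$ determines its label $k_\bullet$. Also, $k\mapsto k_\bullet$ takes the non-frozen positions of the presentation $\tau$ onto $\mathbf{ex}$.

### Proof of Theorem 1

In Steps 1–3 we assume that the original presentation is tuned. Step 4 shows that this is equivalent to (N), which also proves that (N) can be achieved by rescaling.

By Lemma 9 and Propositions 4 and 8, $(M,B)$ is a seed, and every seed in its mutation class has upper bound $R$. Call $\tau$ *good* if $M_\tau$ is the frame of a seed in this class. The identity is good.

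Mutation preserves the $t_l$, the symmetrizers, and the invariance of the elements $M(b^l)$. So for good $\tau$, the matrix of such a seed solves the equations in (a). By (U) it is the only solution. Thus (a) and (b) hold for good $\tau$.

**Step 1: adjacent presentations.** Let $\tau$ be good and $\tau'=\tau\circ(k,k+1)\in\Xi_N$. Put $l=k_\bullet$, computed for $\tau$.

For $j\ne k$, the element $y_{\tau,j}$ is a homogeneous prime of $R_{\tau[1,j]}=R_{\tau'[1,j]}$. By Theorem P it is proportional to a variable of $M_{\tau'}$. Degrees determine labels and both frames are monic, so
$$M_\tau(e_i)=M_{\tau'}(e_i)\qquad(i\ne l).$$

Suppose $\tau(k)$ and $\tau(k+1)$ have different colours. Then $y_{\tau,k}$ is also prime in $R_{\tau[1,k+1]}=R_{\tau'[1,k+1]}$, so the same argument covers $i=l$. A monic frame is determined by its variables up to scalars. Hence $M_{\tau'}=M_\tau$.

Suppose the colours agree. Then $l\in\mathbf{ex}$, and $M_{\tau'}(e_l)\not\sim M_\tau(e_l)$ by (11). Apply Proposition 8 to a tuned rescaling of the presentation $\tau'$. After relabelling, this gives a compatible pair with upper bound $R$ whose variables are proportional to those of $M_{\tau'}$. By Lemma 5, the frames $M_{\tau'}$ and $\mu_lM_\tau$ have proportional variables.

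The frame $\mu_lM_\tau$ is also monic. To see this, choose $\varepsilon$ with $\deg M_\tau(\varepsilon b_\tau^l)\prec0$. By (2),
$$\operatorname{lt}\bigl((\mu_lM_\tau)(g)\bigr)=\operatorname{lt}M_\tau(Eg)$$
for $g=e_1,\dots,e_N$, and hence for all $g$. Therefore $M_{\tau'}=\mu_lM_\tau$.

In both cases $\tau'$ is good. By the uniqueness in (a), the seeds are related as stated in (c).

**Step 2: every $\tau$ is good.** For $\tau\ne{\rm id}$ in $\Xi_N$, let $k$ be the first position with $\tau(k+1)<\tau(k)$. Then $\tau$ begins $a,a+1,\dots,a+k-1,a-1$. So $\tau\circ(k,k+1)$ lies in $\Xi_N$ and has fewer inversions. Induction and Step 1 prove (a), (b) and (c).

**Step 3: the algebras.** If $\tau(1)=j$, then $y_{\tau,1}=x_j$ is monic, so it is a variable of $\Sigma_\tau$. Hence
$$R\subseteq\mathcal A(\varnothing)\subseteq\mathcal U(\varnothing)=U(M,B)=R,$$
which is (d).

It follows that $R[y_l^{-1}:l\in\mathbf{inv}]=\mathcal A(\mathbf{inv})\subseteq\mathcal U(\mathbf{inv})$. Conversely, multiply an element of $\mathcal U(\mathbf{inv})$ by a high power of $\prod_{l\in\mathbf{inv}}y_l$. The product lies in each of the finitely many rings $T$ and $T_k$, so it lies in $R$. This proves (e).

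**Step 4: tuned is equivalent to (N).** Let $i\in\mathbf{ex}$, $n=s(i)$ and $k=n-i$. Choose $\tau\in\Xi_N$ beginning $i+1,\dots,n-1,i,n$, and put $\tau'=\tau\circ(k,k+1)\in\Xi_N$. For any scaling of the generators, Theorem P and Lemma 10 give
$$y_{\tau,k}=x_i,\qquad y_{\tau',k}=x_n,\qquad y_{\tau,k+1}=x_ix_n-c\quad\text{with }c\in R_{[i,n-1]}.$$
They also show that $y_{\tau,k+1}$ is the unique homogeneous prime of $R_{[i,n]}$ with leading term $X_iX_n$. So it is $y_{[i,n]}$, and
$$x_n=x_i^{-1}y_{\tau,k+1}+v_i,\qquad v_i=x_i^{-1}c.\tag{12}$$

Suppose the presentation is tuned. By (c) and (2), $x_n$ is a sum of two distinct values of $M_\tau$. In (12), the first summand is a monomial involving $y_{\tau,k+1}$, while $v_i$ is a Laurent polynomial in $y_{\tau,1},\dots,y_{\tau,k}$. So $v_i$ is one of the two values, and is monic. Thus (N) holds.

Conversely, suppose (N) holds but some $\zeta_n\ne1$. Take the least such $n$. Multiply $x_n$ by $\zeta_n^{-1}$, and rescale the later generators to tune the presentation. The new generators satisfy (N), as just shown.

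However, $v_{p(n)}$ has been multiplied by $\zeta_n^{-1}$. It lies in $\operatorname{Fract}R_{n-1}$, where leading terms have not changed. So it cannot be monic both before and after the rescaling. This contradiction completes the proof. ∎

## 6. Proof of Theorem 2

Tune the presentation, so that $R=U(M,B)$ by Proposition 8. The $t_k$ are non-torsion elements of the finitely generated abelian group that they generate. So there is a homomorphism $\varphi$ from this group to $\mathbb Z$ with $\varphi(t_k)\ne0$ for all $k$.

Multiply each column $b^k$ by the sign of $\varphi(t_k)$. This inverts those $t_k$ with $\varphi(t_k)<0$, and it changes neither the $Z_k$ nor the upper bound. Applying $\varphi$ to (1) shows that the new pair is a seed with symmetrizers $|\varphi(t_k)|$. By Proposition 4, $R$ is its upper quantum cluster algebra.

In §5, condition (B) served only to make $(M,B)$ a seed with symmetrizers $d_k$. Starting from the new seed instead, Steps 1–4 apply unchanged, with the same signs attached to the columns of every $B_\tau$. ∎
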